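# The mass anomalous dimension of $\phi^6$ theory at 8 loops in $3d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a three dimensional scalar theory with an arbitrary sextic potential we calculate every eight loop contribution to the $\beta$-function which contains the second derivative of the potential. There are 44 such graphs. Together with ten propagator graphs they determine the anomalous dimension matrix of the operators $\phi_i\phi_j$, previously known to six loops. At the $O(N)$ fixed point this gives the exponent $\nu$ and the spin two crossover exponent to ${\rm O}(\varepsilon^4)$. No constants appear beyond those present at six loops. The results reproduce known large $N$ solutions and satisfy eleven linear relations of gradient flow type. The Feynman integrals are derived in an appendix.

## 1 Introduction

Tricritical points are described by $\phi^6$ theory in $d=3-\varepsilon$ dimensions, and the first terms in the $\varepsilon$-expansion have been known since [1, 2]. For the $O(N)$ model, four loop results were given by Pisarski [3] and six loop results by Hager and Schäfer [4] and Hager [5]. Composite operators were treated at six loops in [6, 7], and a review is [8].

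The six loop $\beta$-function was recently recalculated, for one field by Adzhemyan, Kompaniets and Trenogin [9] and for a general potential by Jack and Osborn [10]. These two calculations agree and correct some terms in [5]. They give exponents to ${\rm O}(\varepsilon^3)$. Three eight loop graphs which dominate at large $N$ were also evaluated in [10]. As far as we know, the dimension of $\phi^2$ has been obtained at higher orders only in solvable large $N$ limits such as [11, 12].

Here we extend the results of [10] by one order for all quadratic operators, with no assumption about the symmetry. Their anomalous dimensions start at second order in the coupling, so the six loop $\beta$-function is enough to convert eight loop results into exponents at ${\rm O}(\varepsilon^4)$. The eight loop field anomalous dimension is needed as an ingredient and follows from the same integrals.

The calculation can be done by hand because a mass insertion in position space only changes the power on one line. Each graph then reduces to the finite part of a two loop integral. Most of these yield to the star-triangle relation after the powers are shifted by ${\rm O}(\varepsilon)$, and the other four are fixed by six loop counterterms in [10]. The underlying tools are infrared rearrangement [13] and the method of uniqueness [14, 15, 16].

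Section 2 lists the results graph by graph and for $O(N)$ symmetry. Section 3 compares them with large $N$ solutions, section 4 gives the exponents, and section 5 tests the coefficients against gradient flow. Appendix A derives the integrals and appendix B the $O(N)$ factors.

## 2 Detailed Results

We follow the conventions of [10]. The potential is
$$
V(\phi)=\tfrac1{6!}\lambda_{ijklmn}\phi_i\phi_j\phi_k\phi_l\phi_m\phi_n+\tfrac12\tau_{ij}\phi_i\phi_j ,
$$
the coupling is rescaled by $(8\pi)^2$, and minimal subtraction is used. Then
$$
\beta_V=\varepsilon V+\phi_i\big(-\tfrac12\varepsilon\,\delta_{ij}+\gamma_{ij}\big)V_j+\sum_{\mathcal G}c_{\mathcal G}\,V(\mathcal G),\qquad 2\gamma_{ij}=\sum_{\mathcal G}d_{\mathcal G}\,\Gamma_{ij}(\mathcal G). \tag{2.1}
$$
The sums run over vertex and propagator graphs which are one particle irreducible and one vertex irreducible (1VI). In $V(\mathcal G)$ a vertex with $k$ internal lines stands for the $k$-th derivative $V_k$, with $V_6=\lambda$, and indices are contracted along the lines. Similarly $\Gamma_{ij}(\mathcal G)$ is the contraction of the $\lambda$'s.

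For a graph with $l$ loops, counterterm $Z_{\mathcal G}$ and total symmetry factor $\sigma$ (called $S_{\mathcal G}E_{\mathcal G}$ in [10]),
$$
c_{\mathcal G},\ d_{\mathcal G}=(-1)^{\frac12l+1}\,\frac l\sigma\,\mathop{\rm Res}_{\varepsilon=0}Z_{\mathcal G}. \tag{2.2}
$$
The sign for $d_{\mathcal G}$ is the one which reproduces the values tabulated in [10].

### The graphs

Terms linear in $\tau$ come from graphs with one vertex $V_2$, which we regard as a dot on a line. At eight loops there are four other vertices and two external legs. Let the dotted line join vertices 1 and 2. We specify a graph by
$$
\langle pq,rs,m\rangle ,
$$
where $p,q,r,s,m$ are the numbers of lines joining $13,\,23,\,14,\,24,\,34$. There are also $n=10-p-q-r-s-m$ undotted lines joining 1 and 2.

Suppose first that the legs are at different vertices. Joining them gives a closed graph with four sextic vertices. Opposite edges of the tetrahedron then carry equal numbers of lines $m,b,c$, with $m+b+c=6$. The connected cases are $510$, $420$, $330$, $411$, $321$ and $222$. We put the dot in a bundle of $m$ lines. The line which is cut to form the legs lies in the same bundle, in the opposite one, or in an adjacent one with $b$ lines. This gives
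$$
P_{mbc}=\langle bc,cb,m\rangle,\qquad O_{mbc}=\langle bc,cb,m-1\rangle,\qquad A_{mbc}=\langle (b-1)c,cb,m\rangle , \tag{2.3}
$$
with 8, 10 and 14 graphs respectively. The ten propagator graphs are the $P_{mbc}$ with the dot removed and legs at 1 and 2, where now $m=1$ is also allowed.

Suppose next that both legs are at one vertex $V_4$. This is joined to the other three vertices by $x_1,x_2,x_3$ lines, with sum 4, and the edge opposite to $x_i$ has $x_i+1$ lines. The 1VI cases are $x=310,\ 220,\ 211$. Placing the dot gives $B_1,\dots,B_5$, then $B_6,B_7,B_8$, and then $B_9,\dots,B_{12}$.

In every case $\sigma$ is $p!\,q!\,r!\,s!\,m!\,n!$ times the number of vertex symmetries. For a propagator graph, $n$ is increased by one, the external vertices are held fixed, and we write $\sigma_\gamma$. As a check on the list, for each of the five closed graphs other than $510$ the sum of $1/\sigma$ over the graphs (2.3) is $12\cdot11$ divided by the order of its automorphism group.

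### The coefficients

In appendix A we show that
$$
c_{\mathcal G}=\frac{128}{\sigma}\Big[\frac{1-\varepsilon}{1+\varepsilon}\Big(F+K_1-\frac{M}{6\varepsilon}\Big)\Big]_{\varepsilon^0},\qquad
d_{\mathcal G}=\frac{128}{\sigma_\gamma}\Big[\frac{1-\varepsilon}{3-\varepsilon}\Big(F+K_1-\frac{M}{6\varepsilon}\Big)\Big]_{\varepsilon^0}. \tag{2.4}
$$
Here $F$ is a finite number, and $M$ and $K_1$ record the two and four loop subdivergences. $M$ is a sum of one loop integrals $L_{jk}$, given in (A.6). $K_1$ is a sum of the poles
$$
y_0=\frac1{4\varepsilon^2},\quad y_a=\frac1{8\varepsilon},\quad y_b=\frac{1-2\varepsilon}{8\varepsilon^2},\quad y_c=-\frac{\pi^2}{16\varepsilon},\quad y_\gamma=\frac1{24\varepsilon}. \tag{2.5}
$$
We write $\ell=\ln2$. With $\beta_k$ the Dirichlet $\beta$-function, the constant which first appears at six loops is
$$
C=32\beta_4+\tfrac43\pi^2\beta_2=43.69985\ldots
$$

**Table 1.** The graphs $P$. A dash means that only the propagator graph exists.

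| $\mathcal G$ | $\sigma,\ \sigma_\gamma$ | $M$ | $K_1$ | $F$ | $c_{\mathcal G}$ | $d_{\mathcal G}$ |
|---|---|---|---|---|---|---|
| $P_{510}$ | 1440, 2880 | 0 | $y_\gamma$ | $-\frac5{18}$ | $-\frac{13}{405}$ | $-\frac{11}{2430}$ |
| $P_{420}$ | 384, 576 | 0 | 0 | $-\frac{\pi^2}8$ | $-\frac{\pi^2}{24}$ | $-\frac{\pi^2}{108}$ |
| $P_{240}$ | 2304, 1152 | 0 | 0 | $-\frac{\pi^2}8$ | $-\frac{\pi^2}{144}$ | $-\frac{\pi^2}{216}$ |
| $P_{330}$ | 432, 432 | $3L_{33}$ | $3y_0$ | $\frac{\pi^2}4-3$ | $\frac{2\pi^2}{81}-\frac4{27}$ | $\frac{2\pi^2}{243}-\frac{76}{729}$ |
| $P_{411}$ | 192, 288 | 0 | $2y_a$ | $-1$ | $-1$ | $-\frac{14}{81}$ |
| $P_{141}$ | –, 576 | 0 | $2y_a$ | $-\frac14$ | – | $-\frac5{162}$ |
| $P_{321}$ | 48, 48 | $L_{33}$ | $2y_b$ | $\frac{\pi^2}{12}-\frac12$ | $\frac{32}9+\frac{2\pi^2}{27}$ | $\frac{104}{243}+\frac{2\pi^2}{81}$ |
| $P_{231}$ | 144, 72 | $2L_{33}$ | $2y_b+y_0$ | $\frac12-\frac{\pi^2}{12}$ | $\frac{76}{27}-\frac{14\pi^2}{81}$ | $\frac{920}{729}-\frac{28\pi^2}{243}$ |
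| $P_{132}$ | –, 144 | $2L_{33}$ | $2y_b+y_0$ | $\frac12$ | – | $\frac{460}{729}-\frac{8\pi^2}{243}$ |
| $P_{222}$ | 128, 64 | 0 | $2y_c$ | $\frac{\pi^2}8(2\ell-1)$ | $\frac{\pi^2}8(2\ell+1)$ | $\frac{\pi^2}{36}(6\ell-1)$ |

**Table 2.** The graphs $O$ and $A$.

| $\mathcal G$ | $\sigma$ | $M$ | $K_1$ | $F$ | $c_{\mathcal G}$ |
|---|---|---|---|---|---|
| $O_{510}$ | 1152 | 0 | $y_a$ | $\frac12$ | $\frac1{36}$ |
| $O_{420}$ | 288 | $L_{22}$ | 0 | $\frac{\pi^2}4$ | $\frac{\pi^2}{54}(9-2\ell)$ |
| $O_{240}$ | 1152 | 0 | 0 | 0 | 0 |
| $O_{330}$ | 288 | $2L_{23}$ | $y_0$ | $1-\frac{\pi^2}{12}$ | $\frac{10}{27}+\frac{\pi^2}{81}$ |
| $O_{411}$ | 144 | $L_{22}$ | 0 | $\frac{\pi^2}4(1+\ell)-\frac{21}8\zeta_3$ | $\frac{\pi^2}{27}(9+4\ell)-\frac73\zeta_3$ |
| $O_{141}$ | 1152 | 0 | 0 | $\frac14$ | $\frac1{36}$ |
| $O_{321}$ | 32 | 0 | 0 | $\frac18C$ | $\frac12C$ |
| $O_{231}$ | 72 | $2L_{23}$ | $y_0$ | $1-\frac{\pi^2}6$ | $\frac{40}{27}-\frac{8\pi^2}{81}$ |
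| $O_{132}$ | 288 | $2L_{23}$ | $y_0$ | 1 | $\frac{10}{27}+\frac{4\pi^2}{81}$ |
| $O_{222}$ | 64 | 0 | 0 | $\frac{\pi^4}{16}$ | $\frac{\pi^4}8$ |
| $A_{150}$ | 2880 | 0 | $y_\gamma$ | $-\frac1{36}$ | $-\frac2{405}$ |
| $A_{420}$ | 288 | 0 | 0 | $-\frac{\pi^2}8$ | $-\frac{\pi^2}{18}$ |
| $A_{240}$ | 288 | $L_{24}$ | 0 | $-\frac{\pi^2}8$ | $-\frac{\pi^2}{54}$ |
| $A_{330}$ | 144 | $2L_{23}$ | $y_0$ | $1-\frac{\pi^2}{12}$ | $\frac{20}{27}+\frac{2\pi^2}{81}$ |
| $A_{411}$ | 144 | 0 | $y_a$ | $-1$ | $-\frac{10}9$ |
| $A_{141}$ | 144 | $L_{24}$ | $y_a$ | $-1$ | $-\frac{10}9+\frac{2\pi^2}{27}$ |
| $A_{114}$ | 576 | 0 | $y_a$ | $-\frac14$ | $-\frac19$ |
| $A_{321}$ | 24 | $L_{23}$ | $y_b$ | $\frac{11}4-\frac{\pi^2}4$ | $\frac{152}9-\frac{28\pi^2}{27}$ |
| $A_{231}$ | 24 | $L_{23}$ | $y_b$ | $\frac{11}4-\frac{\pi^2}{12}$ | $\frac{152}9-\frac{4\pi^2}{27}$ |
| $A_{312}$ | 48 | $L_{23}$ | $y_b$ | $\frac{11}4-\frac{\pi^2}6$ | $\frac{76}9-\frac{8\pi^2}{27}$ |
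| $A_{132}$ | 48 | $L_{23}$ | $y_b$ | $\frac{11}4$ | $\frac{76}9+\frac{4\pi^2}{27}$ |
| $A_{213}$ | 72 | $L_{23}+L_{33}$ | $y_b+y_0$ | $-\frac14$ | $\frac{16}9$ |
| $A_{123}$ | 72 | $L_{23}+L_{33}$ | $y_b+y_0$ | $-\frac14$ | $\frac{16}9$ |
| $A_{222}$ | 16 | 0 | $y_c$ | $\frac{\pi^2}{16}(2\ell+3)$ | $\frac{\pi^2}2(2\ell+5)$ |

**Table 3.** The graphs $B$, all of which have $K_1=0$.

| $\mathcal G$ | lines | $\sigma$ | $M$ | $F$ | $c_{\mathcal G}$ |
|---|---|---|---|---|---|
| $B_1$ | $\langle11,02,4\rangle$ | 96 | 0 | 0 | 0 |
| $B_2$ | $\langle31,04,2\rangle$ | 288 | $L_{24}$ | 0 | $\frac{\pi^2}{27}$ |
| $B_3$ | $\langle12,10,3\rangle$ | 72 | $L_{22}$ | $\frac{\pi^2}4$ | $\frac{2\pi^2}{27}(9-2\ell)$ |
| $B_4$ | $\langle14,30,1\rangle$ | 144 | $L_{24}$ | $-\frac{\pi^2}8$ | $-\frac{\pi^2}{27}$ |
| $B_5$ | $\langle24,31,0\rangle$ | 288 | $L_{24}$ | 0 | $\frac{\pi^2}{27}$ |
| $B_6$ | $\langle21,03,3\rangle$ | 72 | $2L_{24}$ | $-\frac{\pi^2}4$ | $-\frac{4\pi^2}{27}$ |
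| $B_7$ | $\langle13,20,2\rangle$ | 48 | $L_{22}$ | $\frac{\pi^2}4$ | $\frac{\pi^2}9(9-2\ell)$ |
| $B_8$ | $\langle33,22,0\rangle$ | 288 | $2L_{22}$ | 0 | $\frac{\pi^2}{27}(3-2\ell)$ |
| $B_9$ | $\langle12,12,3\rangle$ | 48 | $L_{24}$ | $-\frac{\pi^2}4$ | $-\frac{4\pi^2}9$ |
| $B_{10}$ | $\langle22,13,2\rangle$ | 48 | $L_{24}$ | 0 | $\frac{2\pi^2}9$ |
| $B_{11}$ | $\langle11,22,2\rangle$ | 32 | 0 | $\frac{\pi^4}{16}$ | $\frac{\pi^4}4$ |
| $B_{12}$ | $\langle21,23,1\rangle$ | 24 | $L_{22}$ | $\frac{\pi^2}4$ | $\frac{2\pi^2}9(9-2\ell)$ |

With (2.1), these tables give the eight loop anomalous dimension matrix of $\phi_i\phi_j$ for any sextic coupling.

### $O(N)$ symmetry

Take $V=\frac1{48}\lambda(\phi^2)^3+\frac12\tau_{ij}\phi_i\phi_j$ and set
$$
Q=(N+2)(N+4),\qquad D=3N+22 .
$$
For $\tau_{ij}\propto\delta_{ij}$ the dependence on $N$ is fixed by the closed graph. Its value is $NQ\lambda^4$ times a polynomial $n_{mbc}$ or $u_x$, derived in appendix B.

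**Table 4.** Polynomials and sums of coefficients for each closed graph.

| closed graph | polynomial | $\sum c_{\mathcal G}$ | $\sum d_{\mathcal G}$ |
|---|---|---|---|
| $n_{510}$ | $225\,Q$ | $-\frac1{108}$ | $-\frac{11}{2430}$ |
| $n_{420}$ | $9(N+4)(N^2+10N+64)$ | $\frac{\pi^2}{432}(19-16\ell)$ | $-\frac{\pi^2}{72}$ |
| $n_{330}$ | $27(3N^2+30N+92)$ | $\frac{26}{27}+\frac{5\pi^2}{81}$ | $\frac{2\pi^2}{243}-\frac{76}{729}$ |
| $n_{411}$ | $27(N+4)D$ | $-\frac{119}{36}+\frac{\pi^2}{27}(11+4\ell)-\frac73\zeta_3$ | $-\frac{11}{54}$ |
| $n_{321}$ | $9(5N^2+78N+292)$ | $\frac{562}9-\frac{40\pi^2}{27}+\frac12C$ | $\frac{188-10\pi^2}{81}$ |
| $n_{222}$ | $N^3+34N^2+620N+2720$ | $\frac{\pi^2}8(21+10\ell)+\frac{\pi^4}8$ | $\frac{\pi^2}{36}(6\ell-1)$ |
| $u_{310}$ | $9(N+4)^2(N+14)$ | $\frac{\pi^2}{27}(19-4\ell)$ | |
| $u_{220}$ | $9(N+4)(N^2+14N+60)$ | $\frac{\pi^2}{27}(26-8\ell)$ | |
| $u_{211}$ | $3(N+4)(N^2+36N+188)$ | $\frac{\pi^2}9(16-4\ell)+\frac{\pi^4}4$ | |

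At eight loops
$$
2\gamma_\phi=Q\lambda^4\sum d_{\mathcal G}\,n,\qquad \gamma_2=2\gamma_\phi+Q\lambda^4\Big(2\sum c_{\mathcal G}\,n+\sum c_{\mathcal G}\,u\Big).
$$
The factor 2 arises because $V_5V_5$ supplies $\phi\phi$ whereas $V_4$ supplies $\frac12\phi\phi$. Including the lower orders from [10],
$$
\begin{aligned}
2\gamma_\phi/Q={}&\tfrac13\lambda^2-\tfrac49D\lambda^3+\Big(\tfrac1{27}(2119N^2+36498N+144408)\\
&-\tfrac{\pi^2}{72}(11N^3+546N^2+7936N+29632)+\tfrac16\pi^2\ell\;n_{222}\Big)\lambda^4 ,
\end{aligned}\tag{2.6}
$$
and for the singlet $\phi^2$
$$
\begin{aligned}
\gamma_2/Q={}&\tfrac{16}3\lambda^2-\Big(\tfrac{400}9D+\tfrac{\pi^2}2(N+4)(N+14)\Big)\lambda^3\\
&+\Big(\tfrac4{27}(35875N^2+570306N+2177544)\\
&\quad+\tfrac49\pi^2(59N^3+1425N^2+12559N+36082)\\
&\quad-\tfrac23\pi^2\ell\,(5N^3+38N^2-1400N-8768)-126\,\zeta_3(N+4)(3N+22)\\
&\quad+\tfrac12\pi^4(2N^3+77N^2+808N+2488)+9C(5N^2+78N+292)\Big)\lambda^4 .
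\end{aligned}\tag{2.7}
$$
For the symmetric traceless operator, the factors in appendix B give
$$
\begin{aligned}
\frac{\gamma_T}{N+4}={}&\tfrac43(N+8)\lambda^2-\Big(\tfrac{32}9(6N^2+125N+550)+8\pi^2(N+7)\Big)\lambda^3\\
&+\Big(\tfrac4{27}(5617N^3+168908N^2+1539900N+4355088)\\
&\quad-\tfrac1{18}\pi^2(5N^4+106N^3-8552N^2-148464N-577312)\\
&\quad+\tfrac23\pi^2\ell\,(N^4+42N^3+808N^2+6504N+17536)-84\,\zeta_3(N+6)(5N+44)\\
&\quad+\tfrac12\pi^4(N^3+76N^2+1244N+4976)+C(N^3+80N^2+1312N+5256)\Big)\lambda^4 .
\end{aligned}\tag{2.8}
$$
As required, $\gamma_T=\gamma_2$ at $N=0$.

## 3 Large $N$

Three solvable limits test parts of these results without using our integrals.

In the melonic theory of Giombi, Klebanov and Tarnopolsky [11], the only closed graph with four vertices which survives is $510$. With $\lambda_{iklmnp}\lambda_{jklmnp}=x\,\delta_{ij}$, table 4 gives
$$
2\gamma_\phi=\tfrac1{45}x-\tfrac{11}{2430}x^2,\qquad \gamma_2=2\gamma_\phi+\tfrac13x-\tfrac1{54}x^2 .
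$$
There is no vertex renormalisation, so the fixed point has $6\gamma_\phi=2\varepsilon$. Hence $x=30\varepsilon+\frac{550}3\varepsilon^2$ and
$$
\Delta_{\phi^2}=1-\varepsilon+\gamma_2=1+\tfrac{29}3\varepsilon+\tfrac{400}9\varepsilon^2+\dots ,
$$
which agrees with (5.1) of [11].

In the prismatic theory [12], rings of triple lines also survive. Normalise the coupling $g$ so that a ring with $k\ge3$ vertices is $g^k$ per field component. The closed graph with two vertices is then $10g^2$, and $510$ is $100g^4$. From [10] and table 4,
$$
\begin{aligned}
\beta_g&=-2\varepsilon g+\tfrac23g^2+6\gamma_\phi\, g-\tfrac{20}{27}g^4,\\
2\gamma_\phi&=\tfrac29g^2-\tfrac4{81}g^3+\big(\tfrac{2\pi^2}{243}-\tfrac{406}{729}\big)g^4,\\
\gamma_2&=\tfrac{32}9g^2-\tfrac{400}{81}g^3+\big(\tfrac{32\pi^2}{243}-\tfrac{352}{729}\big)g^4 .
\end{aligned}
$$
At the fixed point $g_*=3\varepsilon-9\varepsilon^2+90\varepsilon^3$ these become
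$$
\gamma_{\phi*}=\varepsilon^2-\tfrac{20}3\varepsilon^3+\big(\tfrac{472}9+\tfrac{\pi^2}3\big)\varepsilon^4,\qquad
\gamma_{2*}=32\varepsilon^2-\tfrac{976}3\varepsilon^3+\big(\tfrac{30320}9+\tfrac{32\pi^2}3\big)\varepsilon^4 ,
$$
which agree with (4.1) and (4.3) of [12].

Finally, the $O(N)$ model at fixed $N^3\lambda^2$ becomes a nonlocal cubic theory [17, 10], with a formal fixed point at $\varepsilon=-\frac14\pi^2N^3\lambda^2+\dots$. At order $1/N$ both $\gamma_\phi$ and $\gamma_T$ come from a single exchange of an auxiliary field of dimension 2. Their ratio is therefore the same as in the usual $1/N$ expansion [14], namely $\gamma_T=8\gamma_\phi/(4-d)$. From (2.6) and (2.8), the leading terms are
$$
\gamma_T-8\gamma_\phi=\tfrac13\pi^2N^5\lambda^4=-8\varepsilon\gamma_\phi ,
$$
as this relation requires.

## 4 Results at the $O(N)$ Fixed Point

The six loop result of [10] may be written as $\beta_\lambda=-2\varepsilon\lambda+4D(\lambda^2-k_1\lambda^3+k_2\lambda^4)$, where
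$$
\begin{aligned}
Dk_1={}&53N^2+858N+3304+\tfrac18\pi^2n_{222},\\
4Dk_2={}&4(1857N^3+45976N^2+367716N+950576)\\
&+\tfrac12\pi^2(51N^4+1618N^3+32804N^2+288968N+837184)\\
&-3\pi^2\ell\,(N^4-32N^3-1984N^2-20920N-61440)\\
&-210\,\zeta_3(11N^3+428N^2+4228N+12208)\\
&+\tfrac54\pi^4(N^4+64N^3+1352N^2+12248N+36960)\\
&+6C(31N^3+1126N^2+11876N+37592).
\end{aligned}
$$
With $e=\varepsilon/2D$ the fixed point is $\lambda_*=e+k_1e^2+(2k_1^2-k_2)e^3+\dots$. An anomalous dimension $g_2\lambda^2+g_3\lambda^3+g_4\lambda^4$ then becomes
$$
\gamma_*=g_2e^2+(2k_1g_2+g_3)e^3+\big((5k_1^2-2k_2)g_2+3k_1g_3+g_4\big)e^4+{\rm O}(e^5). \tag{4.1}
$$
The unknown ${\rm O}(e^4)$ term in $\lambda_*$ does not enter. For the singlet this gives
$$
\begin{aligned}
\gamma_{2*}={}&\frac{4Q}{3D^2}\,\varepsilon^2+\frac Q{D^4}\Big(\tfrac29(93N^2+1848N+7724)-\tfrac{\pi^2}{48}(N^3-44N^2-3268N-18064)\Big)\varepsilon^3\\
&+Q\Big(\frac X{D^6}+\frac Y{D^5}\Big)\varepsilon^4+{\rm O}(\varepsilon^5).
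\end{aligned}\tag{4.2}
$$
The first line is that of [10]. The new term has
$$
\begin{aligned}
X={}&-\tfrac1{108}(1917N^4-120390N^3-3759388N^2-29956872N-73951392)\\
&-\tfrac{\pi^2}{288}(57N^5-31026N^4-1260700N^3-19425096N^2-123157664N-271253696)\\
&-\tfrac{\pi^4}{768}(7N^6+290N^5+8424N^4+161736N^3+643888N^2-3188672N-16610048),\\[3pt]
Y={}&-\tfrac1{24}\pi^2\ell\,(3N^4+608N^3+20444N^2+193936N+544384)\\
&+\tfrac78\zeta_3(359N^3+15608N^2+160012N+470896)\\
&-\tfrac1{16}C(361N^3+14920N^2+166688N+543656).
\end{aligned}
$$
For the tricritical Ising model, $N=1$,
$$
\begin{aligned}
\gamma_{2*}={}&\tfrac4{125}\varepsilon^2+\tfrac1{625}\big(\tfrac{3866}{75}+\tfrac{171}{16}\pi^2\big)\varepsilon^3\\
&+\Big(\tfrac{862289}{14062500}+\tfrac{132841}{1500000}\pi^2-\tfrac{243}{5000}\pi^2\ln2+\tfrac{243}{160000}\pi^4+\tfrac{4347}{5000}\zeta_3-\tfrac{3483}{50000}C\Big)\varepsilon^4 .
\end{aligned}\tag{4.3}
$$
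Similarly $\gamma_{T*}$ follows from (2.8) and (4.1). The correlation length exponent and the crossover exponent for quadratic anisotropy are
$$
\nu=\frac1{2-\gamma_{2*}},\qquad \varphi_T=\frac{2-\gamma_{T*}}{2-\gamma_{2*}} .
$$
In decimal form the coefficients are as follows, with $N=0$ describing polymers at the $\Theta$-point.

| | $\varepsilon^2$ | $\varepsilon^3$ | $\varepsilon^4$ |
|---|---|---|---|
| $\gamma_{2*},\ N=0$ | 0.02204 | 0.1855 | $-0.9241$ |
| $\gamma_{2*},\ N=1$ | 0.03200 | 0.2512 | $-1.248$ |
| $\gamma_{2*},\ N=2$ | 0.04082 | 0.3012 | $-1.505$ |
| $\gamma_{2*},\ N=3$ | 0.04856 | 0.3388 | $-1.711$ |
| $\gamma_{T*},\ N=2$ | 0.02551 | 0.2106 | $-0.8237$ |
| $\gamma_{T*},\ N=3$ | 0.02671 | 0.2196 | $-0.7677$ |

In each of these cases the new term is the first negative one.

## 5 Gradient Flow

Gradient flow [18] was used in [10] to check the six loop coefficients. Recent general discussions are [19, 20]. We apply the analogous integrability condition to the mass terms. It serves only as a test and is not used in deriving any result.

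Let $\Omega$ be the anomalous dimension matrix acting on $\tau$. If the flow is a gradient, then
$$
\mathcal T\Omega-(\mathcal T\Omega)^T=\beta^I\mathcal W_I , \tag{5.1}
$$
for some symmetric $\mathcal T=1+{\rm O}(\lambda^2)$ and antisymmetric $\mathcal W_I$, where $I$ labels the sextic couplings.

On joining the external legs, $\Omega$ becomes a sum over closed graphs with two marked lines. Each has weight $\sigma c_{\mathcal G}$ divided by the order of its automorphism group. Transposition exchanges the two marks. It fixes $P$ and $O$, exchanges $A_{mbc}$ with $A_{bmc}$, and maps each $B$ to a graph which is not 1VI and so has zero coefficient.

Set $R=\sigma c_{\mathcal G}/128$. At this order $\mathcal T$ contributes only to closed graphs which are disconnected by cutting two lines. For the others, (5.1) says that $R_{\mathcal G}-R_{\mathcal G^T}$ is a sum over the divergent vertex subgraphs formed from unmarked lines. Each term is $\sigma c$ for the subgraph times the coefficient of the contracted graph in $\mathcal W$.

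The single coefficient in $\mathcal W$ with two vertices is fixed at six loops to be $\sigma_{6b}c_{6b}/\sigma_2c_2=-2\pi^2$. Where they contract to this graph, the subgraphs $4a,4b,4c$ of [10] therefore contribute $-\frac18\pi^2,\ \frac14\pi^2,\ \frac1{16}\pi^4$ to $R$. Triple lines contribute unknown constants $w_i$. The resulting equations are
$$
\begin{gathered}
R_{A_{231}}-R_{A_{321}}=R_{A_{132}}-R_{A_{312}}=w_1,\qquad R_{A_{123}}=R_{A_{213}},\\
R_{A_{240}}-R_{A_{420}}=R_{A_{141}}-R_{A_{411}}=R_{B_2}=R_{B_5}=R_{B_4}+\tfrac18\pi^2=w_2,\\
R_{B_9}=w_3,\qquad R_{B_{10}}=w_4,\qquad R_{B_6}=w_3+w_4,\\
R_{B_7}=R_{B_{12}}=w_5+\tfrac14\pi^2,\qquad R_{B_8}=2w_5,\qquad R_{B_1}=0,\qquad R_{B_{11}}=\tfrac1{16}\pi^4 .
\end{gathered}\tag{5.2}
$$
These sixteen equations in five unknowns impose eleven relations on 21 graphs. Tables 2 and 3 satisfy all of them, with
$$
w_1=-w_3=\tfrac16\pi^2,\qquad w_2=w_4=\tfrac1{12}\pi^2,\qquad w_5=\tfrac1{24}\pi^2(3-2\ell).
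$$

## 6 Conclusion

The renormalisation of quadratic operators in general $\phi^6$ theory has been extended from six loops to eight, and $\nu$ and $\varphi_T$ from ${\rm O}(\varepsilon^3)$ to ${\rm O}(\varepsilon^4)$. These exponents now have three non-trivial terms, as do those of $\phi^3$, $\phi^4$ and $\phi^6$ in [10]. The tables apply to any symmetry group.

We have not calculated the eight loop vertex graphs which do not contain $V_2$. They are needed for the dimensions of $\phi^3$, $\phi^4$ and $\phi^6$ at ${\rm O}(\varepsilon^4)$, and they involve one more position space integration than the graphs treated here.

## Appendix A Feynman Integrals

### A.1 Reduction to two loops

Let $S_d$ be the area of the unit sphere and $Dx={\rm d}^dx/S_d$. The massless propagator is $|x|^{2-d}/((d-2)S_d)$. Counterterms are polynomial in the masses [21], so only the part of the massive propagator analytic in $\tau$ is needed. A dot then multiplies the line by $-x^2/(2(4-d))$. For a propagator graph, the coefficient of the squared external momentum is obtained by inserting $-x_{12}^2/(2d)$.

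Each vertex carries a factor $(8\pi)^2/((d-2)^3S_d^2)$. This may be replaced by its value 4 at $\varepsilon=0$, since the change amounts to a redefinition of the renormalisation scale. A graph with $l$ loops is then
$$
4^{l/2}f(\varepsilon)\int\prod Dx\ \prod_{i<j}|x_{ij}|^{-w_{ij}},
$$
with one vertex held fixed. Each line adds $1-\varepsilon$ to the weight $w_{ij}$, and the dot, or the factor $x_{12}^2$, adds $-2$. For undotted vertex graphs $f=1$. For dotted graphs and propagator graphs respectively,
$$
f=-\frac{1-\varepsilon}{2(1+\varepsilon)},\qquad f=-\frac{1-\varepsilon}{2(3-\varepsilon)} . \tag{A.1}
$$

When $k$ vertices coalesce, a pole arises only if their total weight at $\varepsilon=0$ exceeds $3(k-1)$ by $0,2,\dots$. This is because odd terms in the Taylor expansion integrate to zero. Other power divergences are defined by analytic continuation. After removing the factor $4^{l/2}$, the subgraph counterterms are:

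- $1/(2\varepsilon)$ for a triple line;
- $-y_a,\,-y_b,\,-y_c$ for triangles with $411$, $321$, $222$ lines;
- $-y_\gamma$ for the self energy with five lines.

These are $Z_2,Z_{4a},Z_{4b},Z_{4c},Z_{4\gamma}$ of [10].

Now fix $|x_{12}|=\rho$ and integrate over $x_3,x_4$. The graph together with its subtractions gives
$$
\rho^{-d}\big(K_3\,\rho^{8\varepsilon}+K_2\,\rho^{6\varepsilon}+K_1\,\rho^{4\varepsilon}\big),\qquad K_2=-\frac M{2\varepsilon}. \tag{A.2}
$$
Here $K_3$ is the two loop integral with lines $\langle pq,rs,m\rangle$. $M$ is the sum, over its triple lines, of the one loop integral left on contracting that line. This is $L_{r+m,s}$ for the line 13 and $L_{p+r,q+s}$ for the line 34, and the others follow by symmetry.

$K_1$ contains the appropriate $y$ for a divergent triangle 134 or 234, or for a self energy. It also contains $y_0$ for each pair of triple lines which are disjoint or form a triangle $330$. Every other contraction leaves a massless tadpole, which vanishes.

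By scaling, a pole from large $x_3$ or $x_4$ is the same as a pole from a set of vertices containing both 1 and 2. The set $123$ has weight $9-(r+s+m)\le5$, and likewise for $124$. The set $12$ has weight $n-1$, which reaches 3 only for $O_{510}$. For that graph we fix $x_{34}$ instead. The set $12$ is then the dotted subgraph $4a$, and (A.2) holds with $K_1=y_a$.

There are thus no infrared poles, and
$$
F=\lim_{\varepsilon\to0}\,(K_1+K_2+K_3) \tag{A.3}
$$
is finite. Integrating (A.2) over $\rho<1$, and writing $\sim$ for equality of pole parts,
$$
Z_{\mathcal G}\sim256f\Big(\frac{K_3}{8\varepsilon}+\frac{K_2}{6\varepsilon}+\frac{K_1}{4\varepsilon}\Big)\sim\frac{32f}\varepsilon\Big(F+K_1+\tfrac13K_2\Big). \tag{A.4}
$$
With (2.2) and (A.1) this proves (2.4). It remains to find $F$.

### A.2 One loop integrals

Define
$$
L(w_1,w_2)=\tfrac12\Gamma(\tfrac12d)\,g(w_1)\,g(w_2)\,g(w_3),\qquad g(w)=\frac{\Gamma(\frac12(d-w))}{\Gamma(\frac12w)},\qquad w_1+w_2+w_3=2d . \tag{A.5}
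$$
Integrating over a vertex with two lines of weights $w_1,w_2$ gives $L(w_1,w_2)$ times a line of weight $w_1+w_2-d$. Integrating over a vertex with three lines whose weights sum to $2d$ gives the same factor times a triangle, in which the side opposite $w_i$ has weight $d-w_i$. This is the star-triangle relation [22]. Note that $L$ is symmetric in the three $w_i$ and vanishes if one of them is zero.

We write $j_u$ for the weight $j-u\varepsilon$, and $L_{jk}=L(j_j,k_k)$. Expanding the $\Gamma$-functions to the orders needed,
$$
\begin{aligned}
L_{11}&=-\tfrac12(1-2\varepsilon), & L_{12}&=-\tfrac1{2\varepsilon}(1-2\varepsilon+2\varepsilon^2),\\
L_{13}&=\tfrac1{2\varepsilon}(1+2\varepsilon+6\varepsilon^2), & L_{14}&=-\tfrac12(1+4\varepsilon),\\
L_{15}&=-\tfrac16\big(1+\tfrac83\varepsilon\big), & L_{22}&=\tfrac{\pi^2}4\big(1+(2\ell-1)\varepsilon\big),\\
L_{23}&=\tfrac1{2\varepsilon}\big(1+2\varepsilon+(6-\tfrac23\pi^2)\varepsilon^2\big), & L_{24}&=-\tfrac12\pi^2\varepsilon,\\
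L_{33}&=\tfrac1\varepsilon\big(1+(\tfrac13\pi^2-4)\varepsilon^2\big).
\end{aligned}\tag{A.6}
$$
To this order $L(2_u,2_v)=L_{22}$ for all $u,v$. We also need
$$
\begin{aligned}
L(3_5,1_1)&=\tfrac1{4\varepsilon}(1+4\varepsilon), & L(3_5,2_u)&=\tfrac1{4\varepsilon}(1+4\varepsilon),\\
L(3_5,3_3)&=\tfrac3{4\varepsilon}\big(1+(\tfrac23\pi^2-8)\varepsilon^2\big), & L(3_5,4_4)&=\tfrac1{4\varepsilon}(1-2\varepsilon),\\
L(2_4,3_3)&=\tfrac1{2\varepsilon}\big(1+2\varepsilon+(6-\pi^2)\varepsilon^2\big), & L(3_3,4_6)&=\tfrac1{2\varepsilon},\\
L(2_u,4_v)&=-\tfrac18\pi^2(u+v-2)\,\varepsilon, & L(1_u,4_v)&=-\tfrac12\big(1+(\tfrac32v-2)\varepsilon\big).
\end{aligned}\tag{A.7}
$$

### A.3 Graphs with a missing edge

If one of $p,q,r,s,m$ vanishes, $K_3$ is a product of two one loop integrals:

| $\mathcal G$ | $K_3$ | $\mathcal G$ | $K_3$ |
|---|---|---|---|
| $P_{mb0}$ | $L_{bm}L(b_b,3_5)$ | $B_2$ | $L_{24}L(3_3,4_6)$ |
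| $O_{mb0},\ m<5$ | $L_{b,m-1}L(b_b,2_4)$ | $B_3$ | $L_{13}L(2_2,2_4)$ |
| $O_{510}$ | $L(3_5,1_1)L(1_1,4_{-4})$ | $B_4$ | $L_{13}L(2_4,4_4)$ |
| $O_{141}$ | $L_{14}^2$ | $B_5$ | $L_{24}L_{13}$ |
| $O_{132}$ | $L_{23}^2$ | $B_6$ | $L_{33}L(2_2,4_6)$ |
| $A_{150}$ | $L_{15}L(3_5,4_4)$ | $B_7$ | $L_{22}L(2_4,3_3)$ |
| $B_1$ | $L_{24}L(1_1,4_6)$ | $B_8$ | $L_{33}L_{22}$ |

Substituting in (A.3) gives the tabulated values of $F$, with the poles cancelling in each case. The other graphs $A$ with a missing edge are included below.

### A.4 Tetrahedral graphs

The number $F$ is a three dimensional integral in which each divergent subgraph is replaced by a distribution, the $\varepsilon\to0$ limit of its subtracted form. So $F$ is unchanged if we shift the weights by ${\rm O}(\varepsilon)$ and choose the counterterms to preserve these limits.

Away from coincident points the limits are preserved automatically. The subgraphs concerned are logarithmically divergent, so the only possible discrepancy is a multiple of a $\delta$-function, and one test integral fixes it. For a triple line of weight $d-\delta$ the correct counterterm is $1/\delta$, since $\int_{|x|<1}Dx\,|x|^{\delta-d}=1/\delta$. Shifted quantities are marked with a tilde.

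Suppose that $r+s+m=6$, and add $4\varepsilon$ to $w_{14}$. The weights at vertex 4 then sum to $2d$. The star-triangle relation, followed by the integration over $x_3$, gives
$$
\tilde K_3=L_{sm}\,L\big((p+3-s)_{p+1-s},\,(q+3-r)_{q+5-r}\big). \tag{A.8}
$$

**The graphs $A$, other than $A_{150}$.** Here (A.8) is $\tilde K_3=L_{bm}\Lambda$, where
$$
\Lambda=L(2_0,3_5)=\tfrac1{4\varepsilon}\big(1+4\varepsilon+(20-\tfrac43\pi^2)\varepsilon^2\big).
$$
The edge 14 lies in no divergent subgraph unless $c=3$. In that case it is itself a triple line, and its counterterm becomes $-1/(2\varepsilon)$. Contracting a triple line leaves:

- $L_{23}$ for the lines 24 and 14;
- $L(2_{-2},3_3)=L_{13}$ for the line 34;
- $L(2_{-2},4_4)=0$ for the line 13;
- $L(3_{-1},3_3)=0$ for the line 23.

Hence
$$
F=\lim_{\varepsilon\to0}\Big(L_{bm}\Lambda+(\delta_{c3}-\delta_{b3})\frac{L_{23}}{2\varepsilon}-\delta_{m3}\frac{L_{13}}{2\varepsilon}+K_1-2\,\delta_{c3}\,y_0\Big). \tag{A.9}
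$$
For example, for $A_{132}$ the finite parts of the non-zero terms are $\frac{17}4-\frac16\pi^2$ and $-\frac32+\frac16\pi^2$, so that $F=\frac{11}4$.

**The graphs $B_9,\dots,B_{12}$.** The edge 14 again lies in no divergent subgraph. From (A.8), $F$ is the limit of
$$
L_{23}L(2_0,4_6),\qquad L_{23}L(2_0,4_6)-\frac{L_{24}}{2\varepsilon},\qquad L_{22}^2,\qquad\Big(L_{13}-\frac1{2\varepsilon}\Big)L_{22},
$$
respectively. For $B_9$ the subtraction is proportional to $L(2_{-2},4_4)=0$.

**The graphs $P$ with $c\ne0$.** The shift of $w_{14}$ alone would place the triangle 134 exactly on its pole, so we also subtract $4\varepsilon$ from $w_{13}$. Then $\tilde K_3=L_{bm}\Lambda'$, where
$$
\Lambda'=L(3_5,3_5)=\tfrac1{2\varepsilon}\big(1+(\tfrac43\pi^2-16)\varepsilon^2\big).
$$
The counterterm for the triangle 134 must now change by an amount $\delta z$. We fix it by equating the subtracted integrals of the original and shifted triangles, with the length of one side restricted to be less than 1.

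For $P_{411},P_{141},P_{222}$ we restrict $x_{34}$. This gives
$$
\delta z=\frac{L(b_{b+4},c_{c-4})-L_{bc}}{4\varepsilon}=0,\ -\tfrac34,\ 0,\qquad F=\lim\,(L_{bm}\Lambda'+K_1-\delta z).
$$

For $P_{321}$ we restrict $x_{14}$. Using $L(2_6,3_3)=\frac1{2\varepsilon}\big(1+2\varepsilon+(6-\frac43\pi^2)\varepsilon^2\big)$,
$$
\delta z=\frac{L(2_6,3_3)-L_{23}}{4\varepsilon}=-\frac{\pi^2}{12},\qquad F=\lim\Big(L_{23}\Lambda'-\frac{L_{33}}{2\varepsilon}+2y_b-\delta z\Big).
$$

For $P_{231}$ and $P_{132}$ we restrict $x_{34}$. The triple line 13 now has weight $3_7$ and counterterm $1/(6\varepsilon)$. Contracting it within the triangle leaves a line of weight $3_{-1}$, whose integral is $-1/(2\varepsilon)$. We need
$$
L(3_7,1_{-3})=L(3_7,2_{-2})=\tfrac1{6\varepsilon}\big(1+6\varepsilon+(42-2\pi^2)\varepsilon^2\big),\qquad L(3_7,3_3)=\tfrac2{3\varepsilon}\big(1+(\pi^2-12)\varepsilon^2\big).
$$
Then
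$$
\delta z=\frac{L(3_7,c_{c-4})-L_{3c}}{4\varepsilon}+\frac1{12\varepsilon^2}+\frac1{4\varepsilon^2}=\frac1{4\varepsilon^2}+1-\delta_{c1}\frac{\pi^2}{12}.
$$
In the full graph, contracting 13 leaves $L(3_{-1},3_3)=0$, and contracting 24 leaves $L(3_7,3_3)$. Therefore
$$
F=\lim\Big(L_{3m}\Lambda'-\frac{L(3_7,3_3)}{2\varepsilon}+2y_b-\delta z+\frac1{12\varepsilon^2}\Big).
$$

These formulae give the remaining entries of table 1. For $P_{141},P_{231},P_{132}$, exchanging the roles of $b$ and $c$ changes the intermediate terms but gives the same $F$.

### A.5 Relation to six loop graphs

If $n\ge1$, remove the dotted line and one other line between 1 and 2. This gives a six loop vertex graph $\mathcal H$ with the same $K_1,K_2,K_3$. The powers of $\rho$ in (A.2) are lowered by $2\varepsilon$, so that in place of (A.4)
$$
Z_{\mathcal H}\sim\frac{64}\varepsilon\Big(\tfrac16F+\tfrac13K_1+\tfrac1{12}K_2\Big). \tag{A.10}
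$$
The four graphs not yet evaluated are $O_{411},O_{321},O_{231},O_{222}$. They correspond to the graphs $6u,6z,6j,6y$ of [10], for which
$$
\begin{aligned}
Z_{6u}&=-\frac{2\pi^2}{3\varepsilon^2}\big(1-(2\ell+5)\varepsilon\big)-\frac{28\zeta_3}\varepsilon, & Z_{6z}&=\frac{4C}{3\varepsilon},\\
Z_{6j}&=\frac8{3\varepsilon^3}(1-2\varepsilon-2\varepsilon^2), & Z_{6y}&=\frac{2\pi^4}{3\varepsilon}.
\end{aligned}
$$
Solving (A.10) for $F$ completes table 2.

For other graphs (A.10) is a check. The values of $F$ found above reproduce the counterterms of [10] as follows:

| $\mathcal G$ | $\mathcal H$ |
|---|---|
| $P_{510},\ P_{420},\ P_{330},\ P_{411},\ P_{321}$ | $6m,\ 6v,\ 6Ra,\ 6n,\ 6l$ |
| $O_{420},\ O_{330}$ | $6r,\ 6f$ |
| $A_{411},\ A_{321},\ A_{231},\ A_{312},\ A_{213},\ A_{222}$ | $6o,\ 6i,\ 6k,\ 6g,\ 6Rb,\ 6s$ |
| $B_9,\ B_{11},\ B_{12}$ | $6b,\ 6x,\ 6q$ |

This includes $6s$, to which [10] traces its disagreement with [5] in the $\pi^2\ln2$ terms.

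## Appendix B $O(N)$ Factors

We set $\lambda=1$, so that the sextic tensor is the sum of the 15 pairings of its indices. The closed graph with two vertices is $15NQ$, and hence $n_{510}=225Q$. The polynomials $n_{411},n_{321},n_{222},n_{330}$ are $15N_{\mathcal G}/P_{\mathcal G}$ for the graphs $4a,4b,4c,4R$, in the notation of [10].

A self contraction turns the sextic tensor into $N+4$ times the quartic tensor, which is the sum of three pairings. The matrix $\lambda_{ijabcd}\lambda_{klabcd}$ therefore has singlet eigenvalue $3(N+2)(N+4)^2$. Its trace is $15NQ$, so its eigenvalue on symmetric traceless tensors is $24(N+4)$. The trace of its square is $NQ\,n_{420}$.

Closed graphs with self contractions are found by expanding one quartic vertex into its pairings. This leaves graphs with three vertices. With zero, one, two or three quartic vertices, those required are
$$
9NQD,\qquad 3NQ(N+14),\qquad 9NQ,\qquad N(N+2)(N+8).
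$$
For example, $u_{220}=(N+4)\big(9(N+4)^2+18D\big)$. In this way we obtain the $u_x$ in table 4, and also $u_{400}=45(N+4)Q$.

Let $h_{mbc}$ refer to the closed graph $mbc$ with two lines of the bundle 12 replaced by self contractions at 1 and 2. In the same normalisation,
$$
\begin{gathered}
h_{510}=45(N+4)Q,\qquad h_{420}=3(N+4)^2(N^2+8N+36),\qquad h_{240}=9(N+4)^2Q,\\
h_{330}=h_{231}=27(N+4)^3,\qquad h_{411}=3(N+4)^2(7N+38),\\
h_{321}=15(N+4)^2(N+8),\qquad h_{222}=(N+4)^2(N^2+18N+116).
\end{gathered}
$$
Every $n$, $u$ and $h$ equals $15^3$ at $N=1$, as it must.

A graph with closed polynomial $n$ acts on symmetric tensors $\tau$ with singlet eigenvalue $Qn$ and traceless eigenvalue $\kappa$. Its trace over all symmetric tensors is half the sum of two closed graphs, with polynomials $n'$ and $n''$. These are obtained by joining the two ends of the dotted line to the two external legs in both possible ways. Thus
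$$
\tfrac12NQ(n'+n'')=Qn+\tfrac12(N-1)(N+2)\,\kappa ,
$$
and so
$$
\kappa=\frac{N+4}{N-1}\big(N(n'+n'')-2n\big). \tag{B.1}
$$
With the indices on $n$ and $u$ unordered, the pairs are:

| $\mathcal G$ | $n',\ n''$ |
|---|---|
| $P_{mbc}$ | $n_{mbc},\ h_{mbc}$ |
| $O_{mbc}$ | $n_{m-1,b+1,c},\ n_{m-1,b,c+1}$ |
| $A_{mbc}$ | $n_{mbc},\ u_{m-1,b-1,c}$ |
| $B_1,B_2,B_6,B_9,B_{10}$ | both equal to the graph's own $u_x$ |
| $B_3,B_7,B_{12}$ | both $n_{321}$ |
| $B_4;\ B_5;\ B_8;\ B_{11}$ | both $n_{411};\ n_{420};\ n_{330};\ n_{222}$ respectively |

The eight loop term in (2.8) is then
$$
\gamma_T=2\gamma_\phi+\lambda^4\Big(2\sum_{P,O,A}c_{\mathcal G}\,\kappa+\sum_Bc_{\mathcal G}\,\kappa\Big).
$$

The same rule gives the lower orders. For the graphs $4a,6b,6c,6d$ of [10], with $c_{\mathcal G}=\frac16,\,-\frac16\pi^2,\,-\frac49,\,-2$, the values of $\kappa/(N+4)$ are
$$
3(N+10),\qquad 48(N+7),\qquad 9(N^2+12N+44),\qquad 3(N^2+28N+132).
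$$
Of these, only $6b$ is of type $B$ and so enters without the factor 2.
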